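# Recovering stable kernels by going around the domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y.-H. Lin proved three uniqueness theorems for the angular density of a symmetric stable operator, given partial exterior measurements. They use three different methods. We prove all three by one short argument: continue the field of a point source back to the source, and read the density off the singularity. When the domain separates the source from the observer, we go around it in one extra dimension, using an explicit extension of the kernel. The only continuation principle needed is the identity theorem for real analytic functions. A supplement gives uniqueness from a single measurement.

## 1. The problem and the result

Let $n\ge2$ and $0<s<1$. Let $\Omega\subset\mathbb R^n$ be bounded and open, put $\Omega_e=\mathbb R^n\setminus\overline\Omega$, and let $W_1,W_2\Subset\Omega_e$ be nonempty and open. The set $\Omega_e$ may be disconnected.

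For a real, even, continuous function $a$ on $\mathbb S^{n-1}$, put $K_a(z)=a(z/|z|)\,|z|^{-n-2s}$. The stable operator $L_a:H^s(\mathbb R^n)\to H^{-s}(\mathbb R^n)$ is defined by

$$
\langle L_au,\varphi\rangle=\frac12\iint (u(x)-u(y))\,\overline{(\varphi(x)-\varphi(y))}\,K_a(x-y)\,dx\,dy. \tag{1}
$$

By Plancherel's theorem, it is the Fourier multiplier with symbol

$$
A_a(\xi)=\int(1-\cos z\cdot\xi)K_a(z)\,dz=c_{n,s}\int_{\mathbb S^{n-1}}|\xi\cdot\theta|^{2s}a(\theta)\,d\theta .
$$

We call $a$ an *elliptic density* if $A_a(\xi)\ge\lambda|\xi|^{2s}$ for some $\lambda>0$. We call $a$ *finite harmonic* if, for some $m\ge0$, it belongs to the span $\mathcal A_m$ of the spherical harmonics of degrees $0,2,\dots,2m$.

Write $\widetilde H^s(U)$ for the closure of $C_c^\infty(U)$ in $H^s(\mathbb R^n)$. For an elliptic density, the form (1) is coercive on $\widetilde H^s(\Omega)$. Indeed, any $v$ in this space satisfies $|\widehat v|\le|\Omega|^{1/2}\|v\|_{L^2}$, so a fixed small ball of frequencies about $0$ carries at most half of $\|v\|_{L^2}^2$.

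By the Lax–Milgram theorem, each $f\in\widetilde H^s(W_1)$ therefore determines a unique $u_a^f\in f+\widetilde H^s(\Omega)$ with $L_au_a^f=0$ in $\Omega$. The restricted Dirichlet-to-Neumann map is

$$
\Lambda_af=(L_au_a^f)|_{W_2}.
$$

**Theorem 1.** *Let $a_1,a_2$ be elliptic densities with $\Lambda_{a_1}f=\Lambda_{a_2}f$ for all $f\in C_c^\infty(W_1)$. Then $a_1=a_2$ in each of the following cases.*

* **(a)** *The densities are finite harmonic, and $W_1,W_2$ are arbitrary.*
* **(b)** *The densities are real analytic, and some connected component of $\Omega_e$ meets both $W_1$ and $W_2$.*
* **(c)** *$W_1\cap W_2\neq\emptyset$.*

### Previous results

The best previous results, and the only previous proofs I know, are due to Lin [5]. He assumes $a_j\ge0$ throughout.

Case (a), for separated sets, is his main result [5, Theorem 1.3]. His proof uses the Funk–Hecke formula and the explicit eigenvalues of the generalized cosine transform. These give a factorization $(-\Delta)^mL_a=(-\Delta)^sQ_a(D)$, with a polynomial $Q_a$ that determines $a$. He then applies the unique continuation theorem for $(-\Delta)^s$ on Sobolev spaces of arbitrary real order, due to Ghosh, Salo and Uhlmann [3]. That theorem goes back to Riesz [7], and Berger and Schilling [1] recently gave an elementary proof. Substituting their proof still leaves the harmonic analysis on the sphere to be done.

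Case (b), for separated sets in the unbounded component, is [5, Theorem 1.4]. It is proved by continuing the Dirichlet-to-Neumann kernel in both variables and taking a far-field limit.

Case (c), for smooth densities, is [5, Theorem 1.1]. It is proved using oscillating data, a smoothing estimate and injectivity of the cosine transform.

### What is new

The main contribution is the proof of (a). An explicit extension of $K_a$ to $n+1$ variables, verified by the product rule, replaces both the harmonic analysis on the sphere and the fractional unique continuation theorem. Once the forward problem is defined, the proof of Theorem 1 makes no use of the Fourier transform.

All three cases end with the same formula, (7) below, and (b) and (c) take only a few lines each. The argument also allows bounded components in (b) and merely continuous densities in (c). Section 4, which is not needed for Theorem 1, adds a single-measurement result.

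The point-source field (6) is, up to sign, Lin's off-diagonal kernel, and he also observes that the diagonal singularity determines the density. We derive what we need directly and use no result from [5].

### Facts about analytic functions

We use two textbook facts [4]. The first is the identity theorem: a real analytic function on a connected open set vanishes identically if all its derivatives vanish at one point. The second is that a smooth function $k$ is real analytic exactly when it satisfies bounds $|\partial^\alpha k|\le C^{|\alpha|+1}\alpha!$ on each compact subset of its domain. Integrating these bounds gives:

> **(A)** If $k$ is real analytic on an open set $O\subset\mathbb R^d$ and $\mu$ is a finite complex measure on a compact set $S\subset\mathbb R^d$, then $k*\mu$ is real analytic on $\{X: X-S\subset O\}$, and it may be differentiated under the integral sign.

## 2. Going around a compact set

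The point of the following lemma is that $\mathbb R^n\setminus S$ need not be connected.

**Lemma 2.** *Let $a_1,a_2\in\mathcal A_m$, and let $\mu_1,\mu_2$ be finite complex measures on a nonempty compact set $S\subset\mathbb R^n$. If $K_{a_1}*\mu_1=K_{a_2}*\mu_2$ on a nonempty open set $V\subset\mathbb R^n\setminus S$, then equality holds on all of $\mathbb R^n\setminus S$.*

*Proof.* Introduce an extra real variable $\tau$, and put

$$
\beta=\frac n2+s+m,\qquad c=1+s-m,\qquad T=\Delta_x+4\tau\,\partial_\tau^2+4c\,\partial_\tau .
$$

For a smooth function $U(x,\tau)$, write $U_k=\partial_\tau^kU|_{\tau=0}$. Then

$$
(TU)_k=\Delta U_k+4(k+c)\,U_{k+1},\qquad k=0,1,2,\dots \tag{2}
$$

Here $k+c\ne0$, because $s$ is not an integer.

**Extending the kernel.** Let $a\in\mathcal A_m$. Then $a$ is the restriction to the sphere of a homogeneous polynomial $P$ of degree $2m$: multiply the harmonic polynomial of degree $2j$ in its expansion by $|x|^{2m-2j}$. Thus $K_a(x)=P(x)|x|^{-2\beta}$. Define

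$$
H_0=P,\qquad H_{k+1}=-\frac{\Delta H_k}{4(k+c)},\qquad H(x,\tau)=\sum_{k=0}^m H_k(x)\frac{\tau^k}{k!}.
$$

For $k\le m$ the polynomial $H_k$ is homogeneous of degree $2m-2k$, and $H_{m+1}=0$. So (2) and Euler's identity give

$$
TH=0,\qquad x\cdot\nabla_xH+2\tau\,\partial_\tau H=2mH .
$$

On the set where $\rho:=|x|^2+\tau$ is positive, define the real analytic function

$$
E_a(x,\tau)=H(x,\tau)\,\rho^{-\beta}.
$$

We claim that

$$
E_a(x,0)=K_a(x),\qquad TE_a=0. \tag{3}
$$

The first identity is clear. For the second, note that $T[g(\rho)]=4\rho\, g''(\rho)+(2n+4c)\,g'(\rho)$. Hence

$$
T\rho^{-\beta}=4\beta\Big(\beta+1-\frac n2-c\Big)\rho^{-\beta-1}=8m\beta\,\rho^{-\beta-1}.
$$

The product rule now gives

$$
\begin{aligned}
TE_a&=\rho^{-\beta}\,TH+H\,T\rho^{-\beta}+2\nabla_xH\cdot\nabla_x\rho^{-\beta}+8\tau\,\partial_\tau H\,\partial_\tau\rho^{-\beta}\\
&=\beta\rho^{-\beta-1}\big[\,8mH-4(x\cdot\nabla_xH+2\tau\,\partial_\tau H)\,\big]=0 .
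\end{aligned}
$$

**Continuing.** Put

$$
U(x,\tau)=\int E_{a_1}(x-z,\tau)\,d\mu_1(z)-\int E_{a_2}(x-z,\tau)\,d\mu_2(z).
$$

Apply (A) in $\mathbb R^{n+1}$, with the compact set $S\times\{0\}$. Together with (3), it shows that $U$ is real analytic and satisfies $TU=0$ on

$$
\mathcal O=\{(x,\tau):\ \tau>-\operatorname{dist}(x,S)^2\}.
$$

This open set is connected, since each of its points is joined to the half-space $\{\tau>0\}\subset\mathcal O$ by a vertical segment in $\mathcal O$. It contains $(\mathbb R^n\setminus S)\times\{0\}$, and

$$
U_0=K_{a_1}*\mu_1-K_{a_2}*\mu_2\quad\text{on }\mathbb R^n\setminus S .
$$

By hypothesis $U_0=0$ on $V$. By (2) and induction, $U_k=0$ on $V$ for every $k$. Thus all derivatives of $U$ vanish on $V\times\{0\}$, and the identity theorem gives $U=0$ on $\mathcal O$. In particular, $U_0=0$ on $\mathbb R^n\setminus S$. ∎

*Origin of the formula.* With $\tau=t^2$, the operator $T$ becomes $\Delta_x+\partial_t^2+\frac{2c-1}{t}\partial_t$. This is Weinstein's axially symmetric Laplacian [8] in the formal dimension $N=n+2c$, which may be negative. Since $2\beta=N-2+4m$, the function $E_a$ is the Kelvin transform of the "harmonic" polynomial $H$. Using such an operator to study $(-\Delta)^s$ is the method of Caffarelli and Silvestre [2]. For $m=0$, the function $t^{2s}E_a$ is a multiple of their Poisson kernel. Lowering the formal dimension by $2m$ lets one operator serve every density in $\mathcal A_m$.

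## 3. Proof of Theorem 1

**Step 1: the field of a point source.** Let $a$ be an elliptic density. If $u,\varphi\in H^s(\mathbb R^n)$ have disjoint compact supports, only the two cross terms survive in (1). Their integrals are equal because $K_a$ is even. So, for compactly supported $u\in H^s(\mathbb R^n)$,

$$
L_au=-K_a*u\quad\text{outside }\operatorname{supp}u, \tag{4}
$$

and the right side is continuous there.

Let $R_a:L^2(\Omega)\to\widetilde H^s(\Omega)$ be the bounded Lax–Milgram solution operator, defined by $L_aR_ah=h$ in $\Omega$. For $f\in C_c^\infty(W_1)$, formula (4) gives $L_af=-K_a*f$ in $\Omega$. Therefore

$$
u_a^f=f+R_a\big((K_a*f)|_\Omega\big). \tag{5}
$$

Fix $y\in W_1$. For small $\varepsilon>0$, take $f_\varepsilon\in C_c^\infty(B_\varepsilon(y))$ nonnegative with integral $1$. As $\varepsilon\to0$, we have $K_a*f_\varepsilon\to K_a(\cdot-y)$ uniformly on compact sets not containing $y$, and in particular on $\overline\Omega$. By (5),

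$$
u_a^{f_\varepsilon}-f_\varepsilon\ \longrightarrow\ v_a:=R_a\big(K_a(\cdot-y)|_\Omega\big)\quad\text{in }L^2(\Omega).
$$

Hence, for every $x\in\Omega_e\setminus\{y\}$, the numbers $(K_a*u_a^{f_\varepsilon})(x)$ converge to

$$
F_a(x):=K_a(x-y)+\int_\Omega K_a(x-z)\,v_a(z)\,dz. \tag{6}
$$

Note that $F_a=K_a*\mu_a$, where $\mu_a=\delta_y+v_a\,dz$ is a finite measure on the compact set $S=\overline\Omega\cup\{y\}$.

By (4), $\Lambda_af_\varepsilon=-K_a*u_a^{f_\varepsilon}$ on $W_2\setminus\operatorname{supp}f_\varepsilon$. Letting $\varepsilon\to0$ in the hypothesis of the theorem, we get

$$
F_{a_1}=F_{a_2}\quad\text{on }W_2\setminus\{y\}.
$$

**Step 2: reading off the density.** Since $y\notin\overline\Omega$, the integral in (6) stays bounded as $x\to y$. Thus

$$
a(\theta)=\lim_{r\downarrow0}\,r^{n+2s}F_a(y+r\theta),\qquad\theta\in\mathbb S^{n-1}. \tag{7}
$$

It therefore suffices to show, for one choice of $y\in W_1$, that $F_{a_1}=F_{a_2}$ in a punctured neighbourhood of $y$.

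**Step 3: reaching the source.**

(a) Take any $y\in W_1$, and choose $m$ with $a_1,a_2\in\mathcal A_m$. Lemma 2, with $V=W_2\setminus\{y\}$, gives $F_{a_1}=F_{a_2}$ on $\mathbb R^n\setminus S=\Omega_e\setminus\{y\}$.

(b) Let $G$ be a component of $\Omega_e$ meeting both sets, and take $y\in W_1\cap G$. The kernels $K_{a_j}$ are real analytic away from $0$, so by (A) the function $F_{a_1}-F_{a_2}$ is real analytic on $G\setminus\{y\}$. This set is connected because $n\ge2$, and it meets $W_2$. Hence $F_{a_1}=F_{a_2}$ on $G\setminus\{y\}$.

(c) Take $y\in W_1\cap W_2$. Then $W_2\setminus\{y\}$ is already a punctured neighbourhood of $y$.

In each case (7) gives $a_1=a_2$. This proves Theorem 1, and with it Theorems 1.1, 1.3 and 1.4 of [5]. ∎

## 4. Supplement: one measurement

The theorems of [5] use all exterior data supported in $W_1$. Continuing to infinity instead of to the source shows that one datum can suffice.

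**Theorem 3.** *Let $a_1,a_2$ be elliptic densities, and suppose that $\Lambda_{a_1}f=\Lambda_{a_2}f$ for one nonzero $f\in\widetilde H^s(W_1)$. Put $S=\overline\Omega\cup\operatorname{supp}f$. Then $a_1=a_2$ in each of the following cases.*

* **(a)** *The densities are finite harmonic, and $W_2\not\subset S$.*
* **(b)** *The densities are real analytic, and $W_2$ meets the unbounded component of $\mathbb R^n\setminus S$.*

In particular, in the setting of [5, Theorem 1.3], any single nonzero datum determines the density.

*Proof.* Write $u_j=u_{a_j}^f$ and $A_j=A_{a_j}$, and put $w=L_{a_1}u_1-L_{a_2}u_2$. The $u_j$ are integrable and supported in $S$, and $w=0$ in $W_2$. By (4), $w=K_{a_2}*u_2-K_{a_1}*u_1$ outside $S$. It follows that $w$ vanishes outside a large ball. In case (a) this is Lemma 2, and in case (b) it follows from (A) and the identity theorem. So $\widehat w$, $\widehat u_1$ and $\widehat u_2$ are entire functions.

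Fix $\xi\ne0$. For real $t$, homogeneity gives

$$
\widehat w(t\xi)=|t|^{2s}g(t),\qquad g(t):=A_1(\xi)\,\widehat u_1(t\xi)-A_2(\xi)\,\widehat u_2(t\xi).
$$

Suppose $g\not\equiv0$. Dividing Taylor expansions gives $|t|^{2s}=Ct^k(1+o(1))$ as $t\to0$ from both sides, with $C\neq0$ and $k\in\mathbb Z$. This forces $k=2s$ and $k$ even, which is impossible for $0<s<1$. Hence $g\equiv0$.

Since $u_1\ne0$, the Taylor series of $\widehat u_1$ at $0$ has a nonzero homogeneous term $p_1$. Let $p_2$ be the term of the same degree for $\widehat u_2$. As $g\equiv0$ for every $\xi\neq0$, we have

$$
A_1\widehat u_1=A_2\widehat u_2,\qquad A_1p_1=A_2p_2 . \tag{8}
$$

The $A_j$ are positive away from $0$, so $p_2\widehat u_1=p_1\widehat u_2$. That is, $p_2(D)u_1=p_1(D)u_2$, where $D=-i\nabla$.

In $\Omega_e$ both $u_j$ equal $f$. Thus $(p_1-p_2)(D)f$ vanishes in $\Omega_e$, and hence everywhere, since $\operatorname{supp}f\subset\Omega_e$. Because $\widehat f$ is nonzero on some open set, $p_1=p_2$. Now (8) and continuity give $A_1=A_2$, so $L_{a_1}=L_{a_2}$. Applying (4) to the functions $f_\varepsilon$ of Section 3 and letting $\varepsilon\to0$ gives $K_{a_1}=K_{a_2}$. ∎

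The device of restricting a differential identity to the support of the datum is taken from [5]. Lin and Liu [6] use a similar step to recover, from one measurement, the orders and coefficients of a sum of fractional powers of a known operator.
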